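\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the improved sunflower lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-sunflower consists of $r$ sets, every two of which have the same intersection. Alweiss, Lovett, Wu and Zhang showed that, for fixed $r$, one can be found among any $(\log w)^{w(1+o(1))}$ sets of size $w$, and they proved the same for robust sunflowers. We give a short proof of both theorems, in their later sharpened form and with explicit constants: for sunflowers, $(8r\log_2(4w))^w$ sets suffice. The core of the proof is one weighted count followed by an induction with no error terms. It uses no entropy, second moments, minimal fragments or concentration inequalities.
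\end{abstract}

\section{Introduction}
\label{sec:introduction}

Throughout, $X$ is a finite set and logarithms are in base $2$. A family $\F$ of subsets of $X$ is called a set system. It is a \emph{$w$-set system} if its members have at most $w$ elements, and \emph{$w$-uniform} if they have exactly $w$.

\begin{definition}[Sunflower]
Distinct sets $S_1,\ldots,S_r$ form an \emph{$r$-sunflower} with \emph{kernel} $K$ if $S_i\cap S_j=K$ whenever $i\ne j$.
\end{definition}

Erd\H{o}s and Rado \cite{ER} found an $r$-sunflower in every $w$-set system with more than $w!\,(r-1)^w$ members, and conjectured that $c(r)^w$ members are enough. Alweiss, Lovett, Wu and Zhang \cite[Theorem 1.4]{ALWZ} lowered the bound to $(Cr^3\log w\log\log w)^w$. Following work of Frankston, Kahn, Narayanan and Park \cite{FKNP}, this was sharpened to $(Cr\log(rw))^w$ by Rao \cite{Rao20}, and to $(Cr\log w)^w$ by Bell, Chueluecha and Warnke \cite{BCW}. According to \cite{CD}, a recent preprint of OpenAI proves the conjecture itself, using the asymptotic spectrum of tensors. We have not examined that preprint and do not use it.

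The logarithmic bound has been reproved several times. The simplest proofs we know are those of Rao \cite{Rao23,Rao25}, which use the minimal fragments of Park and Pham \cite{PP}, and that of Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}. Our purpose is to give a simpler one.

\begin{theorem}[Main theorem, sunflowers]
\label{thm:sunflower}
Let $r\ge 2$ and $w\ge 1$. Every $w$-set system with at least $(8r\log(4w))^w$ members contains an $r$-sunflower.
\end{theorem}

\subsection{Robust sunflowers}

As in \cite{ALWZ}, we find a stronger structure, first studied by Rossman \cite{Rossman}. Write $W\sim\U(X,p)$ if $W$ is obtained by keeping each element of $X$ independently with probability $p$. The \emph{link} of $\F$ at a set $K$ is $\F_K=\{B\setminus K: B\in\F,\ K\subseteq B\}$.

\begin{definition}[Robust sunflower]
Let $0<\alpha,\beta<1$, and let $K$ be the intersection of all members of a nonempty set system $\F$. Then $\F$ is an \emph{$(\alpha,\beta)$-robust sunflower} if $K\notin\F$ and $W\sim\U(X,\alpha)$ contains a member of $\F_K$ with probability greater than $1-\beta$.
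\end{definition}

\begin{lemma}[\cite{BCW}]
\label{lemma:coloring}
For $r\ge2$, every $(1/(2r),1/2)$-robust sunflower $\F$ contains an $r$-sunflower.
\end{lemma}

\begin{proof}
Give each element of $X$ one of $2r$ colors, uniformly and independently. Each color class contains a member of $\F_K$ with probability greater than $1/2$, so for some coloring at least $r$ classes do. This gives $r$ disjoint members of $\F_K$. They are nonempty since $K\notin\F$, and hence distinct. Their unions with $K$ form an $r$-sunflower.
\end{proof}

\begin{theorem}[Main theorem, robust sunflowers]
\label{thm:robust}
Let $0<\alpha,\beta<1$ and $w\ge1$. Every $w$-uniform set system with at least $\left(\frac4\alpha\log\frac{2w}\beta\right)^w$ members contains an $(\alpha,\beta)$-robust sunflower.
\end{theorem}

To deduce Theorem~\ref{thm:sunflower}, pad each set to size $w$ with new elements that belong to no other set. This does not change any pairwise intersection. Then apply Theorem~\ref{thm:robust} with $\alpha=1/(2r)$ and $\beta=1/2$, followed by Lemma~\ref{lemma:coloring}.

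For $w\ge 2$ we have $\log(2w/\beta)\le 3\log w+\log^2(1/\beta)$. Hence Theorem~\ref{thm:robust} implies \cite[Theorem 1.9]{ALWZ}, where the base of the exponent is $C\alpha^{-2}(\log w\log\log w+\log^2(1/\beta))$. (By the convention of that paper, $\log\log w$ is bounded below by a positive constant.) A base of order $\alpha^{-1}\log(w/\beta)$ was first obtained by Rao \cite{Rao20}. For robust sunflowers the logarithm is needed: when $\alpha=\beta=1/2$, there is a lower bound of $(\log w)^{w(1-o(1))}$ \cite[Lemma 3.1]{ALWZ}.

\subsection{Proof overview}

\begin{definition}[Spreadness]
A random subset $S$ of $X$ is \emph{$\kappa$-spread} if $\Pr[t\subseteq S]\le\kappa^{-|t|}$ for every fixed $t\subseteq X$.
\end{definition}

The outer plan is that of \cite{ALWZ}. We pass to a link whose uniformly random member $S$ is spread, and must then show that a random subset of $X$ is likely to contain a member of this link. The subset is revealed in rounds. On seeing a round $W$, we exchange $S$ for a member $A\subseteq W\cup S$ and leave $A\setminus W$ to the later rounds.

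The simplification is in the exchange. List the members once, from smallest to largest, and let $A$ be the \emph{first} one contained in $W\cup S$. We make no attempt to minimize $A\setminus W$. The benefit of this rule is that $A$ is also the first member contained in $W\cup A$, so that $W\cup A$ determines $A$. A weighted count then gives $\E|A\setminus W|\le\frac12\E|S|$. Since this holds whatever the sizes of the sets, it can be repeated as it stands.

\paragraph{Paper organization.}
Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:robust} and relies on no outside result. Section~\ref{sec:earlier} says which ideas are borrowed and which steps of earlier proofs are avoided.

\section{Proof of Theorem~\ref{thm:robust}}
\label{sec:proof}

We begin with the standard choice of kernel.

\begin{lemma}
\label{lemma:link}
Let $\kappa>1$ and $w\ge1$, and let $\F$ be $w$-uniform with $|\F|\ge\kappa^w$. There is a set $K$ with $|K|<w$ such that $\F_K$ is nonempty and its uniformly random member is $\kappa$-spread.
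\end{lemma}

\begin{proof}
Choose $K\subseteq X$ to maximize $\kappa^{|K|}|\F_K|$. This quantity is at least $\kappa^w$ for $K=\emptyset$ and at most $\kappa^w$ for $|K|\ge w$, so we may take $|K|<w$, and $\F_K$ is nonempty. A set $t$ that meets $K$ lies in no member of $\F_K$. Any other $t$ lies in $|\F_{K\cup t}|\le\kappa^{-|t|}|\F_K|$ of them.
\end{proof}

The substance of Theorem~\ref{thm:robust} is the following form of the spread lemma. In it, the distribution of $S$ need not be uniform and the members of $\F$ may have any sizes.

\begin{theorem}
\label{thm:spread}
Let $\kappa>4$, and let $S$ be a $\kappa$-spread random member of a set system $\F$. If $m\ge0$ and $W_1,\ldots,W_m\sim\U(X,4/\kappa)$ are independent, then
$$
\Pr[W_1\cup\cdots\cup W_m\text{ contains no member of }\F]\le 2^{-m}\,\E|S|.
$$
\end{theorem}

\subsection{A reduction step}

\begin{lemma}
\label{lemma:reduction}
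Let $\kappa>4$, let $S$ be a $\kappa$-spread random member of $\F$, and let $W\sim\U(X,4/\kappa)$ be independent of $S$. Fix an ordering of $\F$ by nondecreasing size, and let $A$ be the first member contained in $W\cup S$. Then $\E|A\setminus W|\le\frac12\E|S|$.
\end{lemma}

\begin{proof}
Let $p=4/\kappa$. If $z\subseteq X$ contains a member of $\F$, write $f(z)$ for the first such member. Put
$$
Z=W\cup A,\qquad T=A\setminus W.
$$
Since $A\subseteq Z\subseteq W\cup S$, we have $A=f(Z)$. Thus every value $(z,t)$ of $(Z,T)$ satisfies $t\subseteq f(z)\subseteq z$. Moreover $W=Z\setminus T$ and $T\subseteq S$, so independence and spreadness give
\begin{align*}
\Pr[Z=z,\ T=t]
&\le\Pr[W=z\setminus t]\cdot\Pr[t\subseteq S]\\
&\le\Pr[W=z]\left(\frac{1-p}{p}\right)^{|t|}\kappa^{-|t|}
\le 4^{-|t|}\Pr[W=z].
\end{align*}
Multiply by $4^{|t|}2^{-|f(z)|}$ and sum. With $z$ ranging over the sets that contain a member of $\F$,
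\begin{equation}
\label{eq:count}
\E\left[2^{2|T|-|A|}\right]\le\sum_z\Pr[W=z]\sum_{t\subseteq f(z)}2^{-|f(z)|}=\sum_z\Pr[W=z]\le1.
\end{equation}
As $1+y\le2^y$ for every integer $y$, it follows that $2\E|T|\le\E|A|$. Finally $|A|\le|S|$, because $S$ is itself a member contained in $W\cup S$.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
We use induction on $m$, for all $\F$ and $S$ at once. For $m=0$, either $\emptyset\in\F$ and the left side is $0$, or $\emptyset\notin\F$ and the right side is at least $1$.

Let $m\ge1$. Take $S$ independent of $W_1,\ldots,W_m$, and define $A$ as in Lemma~\ref{lemma:reduction} with $W=W_1$. Condition on $W_1$. Then $A\setminus W_1$ is a random member of $\F'=\{B\setminus W_1:B\in\F\}$. It is $\kappa$-spread, because it is a subset of $S$ and the conditioning does not affect $S$. If $W_1\cup\cdots\cup W_m$ contains no member of $\F$, then $W_2\cup\cdots\cup W_m$ contains no member of $\F'$. By induction, this has conditional probability at most
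$$
2^{-(m-1)}\,\E\bigl[\,|A\setminus W_1|\bigm| W_1\bigr].
$$
By Lemma~\ref{lemma:reduction}, the average of this bound over $W_1$ is at most $2^{-m}\E|S|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Let $\F$ be the given system, and set $m=\lfloor\log(2w/\beta)\rfloor\ge1$ and $\kappa=4m/\alpha>4$. Then $|\F|\ge\kappa^w$, so Lemma~\ref{lemma:link} supplies a set $K$. Apply Theorem~\ref{thm:spread} to a uniformly random member of $\F_K$. The union $W_1\cup\cdots\cup W_m$ has distribution $\U(X,q)$ with $q=1-(1-\alpha/m)^m\le\alpha$. By monotonicity, $W\sim\U(X,\alpha)$ contains no member of $\F_K$ with probability at most $2^{-m}w<\beta$.

By spreadness, no element lies in all members of $\F_K$. So the members of $\{B\in\F:K\subseteq B\}$ have intersection exactly $K$, and $K$ is not one of them since $|K|<w$. This subsystem is therefore an $(\alpha,\beta)$-robust sunflower.
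\end{proof}

\section{Relation to Earlier Proofs}
\label{sec:earlier}

\paragraph{Borrowed ideas.}
The passage to a spread link and the reduction in rounds follow \cite{ALWZ}. The first member contained in $W\cup S$ already appears there, as a reference set used to encode $S$. Continuing with the uncovered part of a chosen member of $W\cup S$ is as in \cite{FKNP}. Measuring progress by the expected size of the uncovered part is due to Rao \cite{Rao20}. The idea of recording $W\cup T$ in place of $W\cup S$, and then finding $T$ inside a set determined by $W\cup T$, is due to Park and Pham \cite{PP}. Our contribution is the observation that the first-member rule allows their encoding to be weighted as in \eqref{eq:count}, which gives the decay in expectation directly. We have not seen this argument elsewhere.

\paragraph{Proofs by minimal fragments.}
The proofs in \cite{PP,Rao23,TV,Rao25} take $T$ to be minimal, which forces it to lie in every member contained in $W\cup T$. If all current sets have size at most $k$, this leaves $2^k$ choices for $T$, a bound that is useful only when $|T|$ is comparable to $k$. These proofs therefore split the fragments into large and small, discard the large ones, and add up the losses over the rounds. To reach an arbitrary error $\beta$, the proof in \cite{Rao25} also shows by Markov's inequality that each round succeeds with probability at least $1/2$, and by a concentration inequality that enough rounds succeed.

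Our $T$ need not be minimal. For example, if the list is $\{1,2\},\{2,3\}$, with $S=\{1,2\}$ and $W=\{3\}$, then $T=\{1,2\}$ although $\{2\}$ would do. What replaces minimality is that $W\cup T$ determines $A$ itself, and $|A|\le|S|$. The weight $2^{-|A|}$ then cancels the number of choices for $T$ exactly. As a result there is no size threshold, nothing is discarded, and no round can fail. The dependence on both $w$ and $\beta$ comes from the single inequality $2^{-m}w<\beta$.

\paragraph{Proofs by expected size.}
Estimates of the same kind as Lemma~\ref{lemma:reduction} were proved by Rao \cite{Rao20} from Shannon's noiseless coding theorem, and by Tao \cite{Tao}, Hu \cite{Hu} and Stoeckl \cite{Stoeckl} from entropy inequalities. Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ} obtain one by resampling $S$ from its posterior given $W\cup S$, comparing a planted model with a null model, and bounding a truncated second moment. Our induction is essentially the iteration used in these works. The count \eqref{eq:count} takes the place of their analysis of a single round.

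\end{document}
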